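\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}
\begin{center}
{\bf {\LARGE Conical symplectic varieties of embedding codimension three}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We construct a series $Y_k$, $k\ge1$, of four-dimensional conical symplectic varieties in $\C^7$, each defined by five Pfaffians. We prove that, in all dimensions, these are the only indecomposable conical symplectic varieties of embedding codimension at most three which are not complete intersections. Together with Yamagishi's classification of hypersurfaces, this shows that an indecomposable conical symplectic fourfold in $\C^7$ is a Slodowy slice $X_k$, one of the $Y_k$, or a complete intersection of codimension two.
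\end{abstract}

\section{Introduction}\label{1}

All varieties are defined over $\C$. Following Beauville \cite{B}, we call a normal variety {\em symplectic} if its regular part carries a symplectic form $\omega$ which extends to a regular 2-form on a resolution. It is {\em conical} if it is affine, its coordinate ring is positively graded, and $\omega$ is homogeneous. A conical symplectic variety is {\em indecomposable} if its vertex is a symplectic leaf. Xu and Zhuang \cite{XZ2}, extending work of Namikawa and Odaka \cite{NO}, proved that every symplectic singularity is formally conical. The local classification of symplectic varieties is therefore the classification of the indecomposable conical ones.

Few examples have small {\em embedding codimension} $\dim T_0X-\dim X$. Lehn, Namikawa and Sorger \cite{LNS} found, among Slodowy slices, a series $X_k$, $k\ge2$, of hypersurfaces in $\C^5$ and one hypersurface in $\C^7$; these were studied further in \cite{LNSvS}. Yamagishi \cite[Theorem 1.1]{Y} proved that the $X_k$ are the only indecomposable conical symplectic fourfolds in $\C^5$, up to a change of the $\C^*$-action. Namikawa \cite{N3} showed that a singular symplectic complete intersection whose variables all have weight one is a nilpotent cone. These results begin with a regular sequence of equations. Symplectic varieties are Gorenstein, so by a theorem of Serre such a sequence exists in codimension at most two. In codimension three it need not exist, as $\C^4/S_3$ shows.

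In this paper we determine all the exceptions. For $k\ge1$, let $Y_k\subset\C^7$ be defined by the $4\times4$ Pfaffians of
\begin{equation}\label{Yk}
\begin{pmatrix}
0&x&h&c_0&c_1\\
-x&0&y&c_1&c_2\\
-h&-y&0&c_2&c_3\\
-c_0&-c_1&-c_2&0&\Delta^k\\
-c_1&-c_2&-c_3&-\Delta^k&0
\end{pmatrix},\qquad \Delta=h^2-4xy,
\end{equation}
where $x,h,y$ have degree $2$ and the $c_i$ have degree $2k+1$. We will see that $Y_k$ is an indecomposable conical symplectic variety and that $Y_1=\C^4/S_3$. Our main result makes no assumption on the dimension or on the number of equations.

\begin{thm}\label{main}
Let $X$ be an indecomposable conical symplectic variety of embedding codimension at most three. After a suitable change of the $\C^*$-action, the following hold.
\begin{enumerate}
\item[(1)] If $X$ is not a complete intersection, then $\dim X=4$ and $X\cong Y_k$ as a conical symplectic variety, for a unique $k\ge1$.
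\item[(2)] If $\dim X=4$, then $X$ is some $X_k$, a complete intersection of two hypersurfaces, or some $Y_k$, according as its embedding dimension is $5$, $6$ or $7$.
\end{enumerate}
\end{thm}

\begin{cor}\label{germ}
At a point of embedding codimension at most three, a symplectic variety is either a local complete intersection or formally isomorphic to $\C^{2j}\times Y_k$ for some $j\ge0$ and $k\ge1$.
\end{cor}

The case of embedding dimension $5$ in (2) is Yamagishi's theorem, which we quote. We do not classify the remaining complete intersections here. Statement (1) fails in codimension four: counterexamples are the closures of the minimal nilpotent orbit of $\mathfrak{sl}_3$ and of the subregular nilpotent orbit of $\mathfrak{so}_5$, of dimensions $4$ and $6$.

The proof has two parts. In the first (Section \ref{3}) we describe the universal Poisson deformation $\cX\to B$ of $X$ by a skew matrix $A$ and study its critical locus $C$. We find that $X$ has a symplectic resolution and that its singular locus may be assumed irreducible. Apart from one kind of monodromy, which we call twisted, the normalization of $C$ carries a rank two subbundle of the kernel of $A$ which extends across the vertex. This subbundle controls the locus $Z\subset\cX$ where the fibres are not complete intersections.

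The second part is an induction. When $\dim Z\ge2$, a computation of degrees along $Z$ shows that $A$ has size five and that three of its entries produce an action of $SL_2$, which determines $X$ (Section \ref{5}). When $\dim Z\le1$ we are led to $\dim B\le2$. These cases are treated in Section \ref{4}, using weights and the geometry of the resolution. The geometric arguments are in the spirit of \cite{W} and \cite{AW}, and the use of points of coordinate subspaces in \S\ref{4.4} resembles the method of \cite{Y}.

\vspace{3mm}
\noindent\underline{Convention}\\
$V_j$ is the irreducible $SL_2$-module of dimension $j+1$. Degrees may be rational numbers; clearing denominators gives the $\C^*$-action. The Euler vector field is denoted by $\mathrm{Eu}$, and the maximal ideal of the vertex of a cone by $\fm$.

\section{Conical symplectic varieties as Pfaffian varieties}\label{2}

\subsection{Leaves and gradings}

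We recall some results of Kaledin \cite{K}. A symplectic variety $X$ has finitely many symplectic leaves, namely the components of the smooth loci of $X$, $\mathrm{Sing}\,X$, $\mathrm{Sing}\,\mathrm{Sing}\,X$, and so on. The normalized closure of a leaf is symplectic, and $X$ is formally the product of a leaf and a transversal slice. The slice to a leaf of codimension two is a Kleinian singularity, whose type we call the {\em transversal type}. We write $X^\circ$ for the union of the leaves of codimension at most two.

By \cite[Theorem 6.2]{XZ2}, a symplectic singularity together with its form is formally isomorphic to a K-semistable Fano cone $(X_0,\xi)$ with a symplectic form which is homogeneous for the torus generated by the Reeb vector $\xi$. The same paper shows that formally isomorphic conical symplectic varieties are isomorphic, and that the symplectic form on a germ is unique up to automorphism. Thus every point of a symplectic variety has a formal neighbourhood $\C^{2j}\times X_1$ with $X_1$ an indecomposable conical symplectic variety or a point. We call $X_1$ the {\em model} of the point.

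\begin{lem}\label{grading}
An indecomposable conical symplectic variety $X=\mathrm{Spec}\,R$ has a positive grading such that $\omega$ has weight $2$ and $R_d=0$ for $0<d<2$.
\end{lem}

\begin{proof}
Grade $R$ by the real vector $\xi$ above, scaled so that $\omega$ has weight $2$. The associated valuation minimizes the normalized volume \cite{LX}. The minimizer is unique \cite{XZ1}, so every automorphism fixing the vertex preserves it. A nonzero function of degree $0<d<2$ has a nonzero Hamiltonian vector field of negative degree, which vanishes at the vertex. Its exponential would be an automorphism not preserving the valuation. Hence all generators have degree at least $2$. Those of degree exactly $2$ have the same character as $\omega$, so we can replace $\xi$ by a nearby rational vector.
\end{proof}

We always use such a grading. Then $R_2$ is a Lie algebra acting on $R$ by derivations of degree zero.

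\subsection{The skew matrix}

Let $X$ be indecomposable of dimension $2n\ge4$ and of embedding codimension at most three. Write $R=P/I$, where $P=\C[x_1,\dots,x_N]$, $N=2n+3$ and $\deg x_i=d_i$. If the embedding codimension is less than three, we add variables of degree $6$ to $P$ and to $I$.

By the structure theorem of Buchsbaum and Eisenbud \cite{BE}, $I$ is minimally generated by the submaximal Pfaffians of a skew matrix $A$ of odd size $m$ with $A(0)=0$. Here $m=3$ exactly when $X$ is a complete intersection. The theorem also holds in flat families and equivariantly for reductive groups. We regard $A$ as a degree-preserving map $\Lambda^2F\to P$, where $F$ has a basis $f_1,\dots,f_m$ of degrees $a_1,\dots,a_m$. Put $\alpha=\sum a_i$. The last term of the resolution of $R$ has degree $2\alpha$, and $\omega^n$ generates the canonical module. Therefore
\begin{equation}\label{vol}
d_1+\cdots+d_N=2\alpha+2n .
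\end{equation}

For $z\in X$, the space $K_z=\ker A(z)$ is dual to the space of minimal local equations. It has dimension three if and only if $X$ is a complete intersection at $z$. The minimal skew matrix at $z$ is the Schur complement of a maximal nondegenerate block of $A$. Its linear part is
$$d_zA:\Lambda^2K_z\to T_z^*\C^N ,$$
which up to a scalar depends only on the germ. We will use that the locus where a skew matrix has corank at least $c$ has codimension at most $\binom c2$ if it is nonempty, for $c$ of the same parity as the size.

The conormal module $I/I^2$ is maximal Cohen--Macaulay \cite{H}. So is its dual $\mathcal N$, and by \cite{KM}
\begin{equation}\label{normal}
\mathcal N=\mathrm{coker}\big(\mathfrak{gl}(F)\otimes P\to\Lambda^2F^*\otimes P\big),\qquad g\mapsto g^{T}A+Ag .
\end{equation}
In particular, a vector field tangent to $X$ acts on $A$ as an element of $\mathfrak{gl}(F)\otimes P$.

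\begin{lem}\label{five}
If $n=2$, then $m\le5$.
\end{lem}

\begin{proof}
Let $\bar R$ be the quotient of $R_\fm$ by a minimal reduction of $\fm$. Since $X$ has rational singularities, $\fm^4\bar R=0$ by \cite{LT}. So $\fm^2\bar R$ lies in its own annihilator, whose length is that of $\bar R/\fm^2\bar R$, namely at most $4$. If $m\ge7$, the equations have order at least three and $\fm^2\bar R$ has length at least $6$.
\end{proof}

\subsection{The varieties $Y_k$}

The formulas below are akin to those for dihedral quotients in \cite{BBFJLS}.

\begin{prop}\label{exist}
$Y_k$ is an indecomposable conical symplectic fourfold which is not a complete intersection. Its singular locus is irreducible, of transversal type $A_1$ for $k=1$, $A_3$ for $k=2$, and $D_{k+1}$ for $k\ge3$.
\end{prop}

\begin{proof}
The matrix (\ref{Yk}) is $SL_2$-equivariant, with $q=(x,h,y)\in V_2$, $c\in V_3$ and $F=V_2\oplus V_1$. Where $x\ne0$ we can eliminate $c_2$ and $c_3$, and the one remaining equation is
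$$(2xc_1-hc_0)^2-\Delta c_0^2+4x^3\Delta^k=0 .$$
By equivariance this describes the locus $q\ne0$ and gives the transversal types. The locus $q=0$ is the cone over a twisted cubic, and the Jacobian at $c=(1,0,0,0)$ shows that its nonzero points are smooth. Hence $Y_k$ is a normal Gorenstein fourfold, with rational singularities off the vertex. The generator of its canonical module has weight $4>0$, so the vertex is rational as well \cite{F}.

Give $\C[u_1,u_2,v_1,v_2]$ the symplectic bracket $\{u_1,v_2\}=\{v_1,u_2\}=1$, and put $\delta=\sqrt{-1}(u_1v_2-u_2v_1)$. The functions
$$x=u_1v_1,\qquad h=u_1v_2+u_2v_1,\qquad y=u_2v_2,$$
$$c_i=\delta^{k-1}u_1^{3-i}u_2^i+(-\delta)^{k-1}v_1^{3-i}v_2^i$$
define a dominant map $\C^4\to Y_k$. The Hamiltonians $x,h,y$ generate the $SL_2$-action, and $\delta$ generates $(u,v)\mapsto(tu,t^{-1}v)$. For cubic forms $f,g$ in $u$ we have $\{\delta^{k-1}f,\delta^{k-1}g\}=0$, and likewise for $v$. So $\{c_i,c_j\}$ is invariant under this torus and under $u\leftrightarrow v$, and is a polynomial in $x,h,y$. Thus $\C[Y_k]$ is a Poisson subalgebra.

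The square of the Poisson bivector, contracted with the canonical generator, is a nonzero function of degree zero. So the bivector is nondegenerate on the regular part, and $Y_k$ is symplectic by \cite{N1}. All brackets vanish at the vertex. For $k=1$ the map above is the quotient by $S_3$.
\end{proof}

The singular locus of $Y_1$ is the image of $\{u=v\}$, with coordinate ring $\C+(u_1,u_2)^2$. For $k\ge2$ the singular locus is $\{c=0,\Delta=0\}$. Let $z$ be any point with model $Y_k$, and use the basis of $K_z$ given by (\ref{Yk}). We read off the following facts.

\begin{enumerate}
\item[(Y1)] The kernel of $d_zA$ is spanned by $f_4\wedge f_5$ and the pencil
\begin{equation}\label{pencil}
\langle f_1\wedge f_5-f_2\wedge f_4,\ f_2\wedge f_5-f_3\wedge f_4\rangle .
\end{equation}
Hence $U_z=\langle f_4,f_5\rangle$ is the only plane in $K_z$ whose exterior square lies in this kernel.
\item[(Y2)] The image of $d_zA$ is the conormal space of the leaf. With the bracket $[df,dg]=d\{f,g\}$ it is the Lie algebra $\sll\ltimes V_3$, and $d_zA$ identifies $\Lambda^2(K_z/U_z)$ with the quotient $\sll$.
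\item[(Y3)] The singular locus is formally irreducible at $z$. As $z'$ tends to $z$ in the leaf of codimension two, the limits of $K_{z'}$ include the spaces $U_z+\C(yf_1-hf_2+xf_3)$ with $h^2=4xy$. These span $K_z$.
\end{enumerate}

\begin{lem}\label{char}
Suppose that $n=2$, $m=5$, and that $R_2$ contains a copy of $\sll$ for which $\fm/\fm^2\cong V_2\oplus V_3$ and $F\cong V_2\oplus V_1$. Then $X\cong Y_k$ for some $k$.
\end{lem}

\begin{proof}
Take as generators the moment map $q$ and $c\in V_3$, of degree $d$ say, and choose $A$ equivariantly. If $a$ and $b$ are the degrees of $V_2,V_1\subset F$, then (\ref{vol}) reads $3a+2b=2d+1$. Neither the $3\times3$ block nor the $3\times2$ block of $A$ is zero, since no Pfaffian vanishes. The first fact gives $a\ge1$. The second gives $a+b\ge d$, because $-1\in SL_2$ forces that block to be odd in $c$. Hence $a=1$ and $b=d-1$, and up to scalars both blocks are as in (\ref{Yk}).

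The entry $A_{45}$ is invariant, even in $c$, and of degree $2d-2$. So it is a multiple of some $\Delta^k$. It is not zero, as otherwise $X$ would be singular along the threefold $c=0$. Rescaling the $f_i$ and $c$ gives (\ref{Yk}). The two Poisson structures have the same moment map, so their difference annihilates $dx,dh,dy$. On a fourfold such a bivector is zero.
\end{proof}

\section{The universal Poisson deformation}\label{3}

\subsection{The critical locus}

We use the following results of Namikawa \cite{N2}. The universal Poisson deformation is a graded family $\cX\to B=\fh/W\cong\C^r$, where
$$\fh=H^2(X_{\rm reg},\C)\oplus\bigoplus\nolimits_\Sigma\fh_\Sigma,\qquad W=\prod\nolimits_\Sigma W_\Sigma .$$
Here $\Sigma$ runs over the leaves of codimension two, $\fh_\Sigma$ is the monodromy-invariant part of the Cartan subalgebra of the transversal type, and $W_\Sigma$ is the folded Weyl group. Linear functions on $\fh$ have degree $2$. Transversally to $\Sigma$, the family is the semiuniversal deformation of the Kleinian singularity restricted to $\fh_\Sigma/W_\Sigma$. The general fibre has the same singularities as a $\mathbb{Q}$-factorial terminalization of $X$, and so is smooth in codimension three.

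We embed $\cX$ in $\C^N\times B$ and keep the names $I$, $A$, $\mathcal N$ for the family. The differential $d_zA$ is taken along $\C^N$. Let $C\subset\cX$ be the set of singular points of the fibres, and $Z\subset C$ the set where the fibres are not complete intersections. The Poisson bivector $\Theta$ gives a complex of maximal Cohen--Macaulay $\cO_\cX$-modules
\begin{equation}\label{complex}
0\to I/I^2\to\Omega_{\C^N}\otimes\cO_\cX\xrightarrow{\ \Theta\ }T_{\C^N}\otimes\cO_\cX\to\mathcal N .
\end{equation}
Let $\cT$ be the cokernel of the last map. By (\ref{normal}),
\begin{equation}\label{fibre}
(\cT\otimes\C(z))^*=\ker(d_zA)\subset\Lambda^2K_z .
\end{equation}
The next result should be compared with \cite[Proposition 1.4]{B}.

\begin{prop}\label{CM}
$\cT$ is Cohen--Macaulay with support $C$. Every component of $C$ has dimension $2n+r-3$ and dominates a hypersurface of $B$, with fibres of pure dimension $2n-2$. In particular, $X$ has a projective symplectic resolution $\tX$.
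\end{prop}

\begin{proof}
Suppose that $\cT$ vanishes at $z\in C$. By (\ref{fibre}), the fibre is then a generic Pfaffian singularity of size at least five, times a smooth germ. Its singular locus has the odd codimension $7$, which is impossible. So $\cT$ has support $C$.

The complex (\ref{complex}) is exact off $C$, and $C$ has codimension at least three. By the acyclicity lemma the complex is exact, so $\cT$ is Cohen--Macaulay of codimension three. The general fibre is smooth in codimension three and all fibres are normal. This gives the assertion on the components of $C$. In particular the general fibre is smooth, and hence so is the terminalization.
\end{proof}

Let $E_i$ be the exceptional prime divisors of $\tX\to X$, and let $\ell_i$ be a component of a general fibre of $E_i$ over its image.

\begin{lem}\label{cone}
If $\tX\to X'$ is a projective contraction over $X$, then every singularity of $X'$ occurs on a fibre of $\cX\to B$. The classes $\ell_i$ form a basis of $H_2(\tX,\mathbb{Q})$ and span the cone of curves. In particular $\fh=\bigoplus\fh_\Sigma$.
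\end{lem}

\begin{proof}
The contraction deforms over $\fh=H^2(\tX,\C)$, and the cone of curves is polyhedral with contractible faces \cite{N4}. Let $H$ be the pullback of an ample class on $X'$. A formal deformation of a symplectic resolution is determined by its periods \cite{KV}, and $H$ is trivial over small open subsets of $X'$. So the deformation of $X'$ over the line $\C H$ is locally trivial. Over a nonzero point of this line, $H$ is proportional to the class of the symplectic form, so it has degree zero on all complete curves. The deformed $X'$ is therefore a fibre of $\cX\to B$.

By Proposition \ref{CM}, $\mathrm{Sing}\,X'$ has pure codimension two. Hence every extremal contraction is divisorial, and every extremal ray contains some $\ell_i$. The $\ell_i$ are independent because the matrix $(E_i\cdot\ell_j)$ is nondegenerate.
\end{proof}

It follows that the coordinates of $B$ have degree at least $4$. So $R_2=\C[\cX]_2$, and this Lie algebra acts on $\cX$ over $B$.

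\begin{lem}\label{recog}
Suppose that $m=5$, that some point $z$ of a fibre of $\cX\to B$ has model $Y_j$, and that $R_2$ contains a copy of $\sll$ which vanishes on $Z$. Then $X\cong Y_k$ for some $k$. If $n=2$, the vanishing on $Z$ is automatic.
\end{lem}

\begin{proof}
$Z$ is a union of leaves, so $SL_2$ fixes it pointwise. By (Y2), $\sll$ maps to a Levi subalgebra of the conormal Lie algebra at $z$. Comparing the representations at the fixed points $z$ and $0$ gives $F\cong V_2\oplus V_1$ and $\C^N\cong V_2\oplus V_3\oplus V_0^{2n-4}$. By semicontinuity $\dim(Z\cap X)\ge2n-4$, so $Z\cap X$ is the fixed subspace $\C^{2n-4}$. A smooth connected union of leaves is a single leaf \cite{K}. As $X$ is indecomposable, $n=2$, and Lemma \ref{char} applies.

If $n=2$, every point of $Z$ is a leaf. All brackets vanish there, and hence so does $\sll=[\sll,\sll]$.
\end{proof}

\subsection{Reducible singular loci}

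\begin{lem}\label{product}
If $\mathrm{Sing}\,X$ is reducible, then $X$ is a product of two singular cones. Consequently $X$ is a complete intersection, and if $n=2$ it is a product of two Kleinian singularities.
\end{lem}

\begin{proof}
The conormal sequence of $X$ shows that $\Omega_X$ is torsion-free and has depth at least three along $X\setminus X^\circ$. We view it inside $T_X$ by means of $\Theta$. The quotient $\mathcal Q=T_X/\Omega_X$ is nonzero along each leaf of codimension two. Since $H^1(X^\circ,\Omega_X)=0$, there is a vector field $v$ of degree zero whose class in $\mathcal Q$ is that of $\mathrm{Eu}$ along one such leaf and zero along the others.

Put $J=\omega^{-1}\circ L_v\omega\in\mathrm{End}(T_X)$. Locally on $X^\circ$ we have $v=\epsilon\,\mathrm{Eu}+\Theta(\eta)$, with $\epsilon\in\{0,1\}$ and $\eta$ a K\"ahler form. Then $L_v\omega=2\epsilon\omega\pm d\eta$, so $J-2\epsilon$ maps $T_X$ into $\Omega_X$. Hence $J$ preserves $\Omega_X$, and both $0$ and $2$ are roots of its minimal polynomial. We obtain a nontrivial idempotent $e$ of degree zero in $\mathrm{End}(\Omega_X)$.

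The derivation $f\mapsto\iota_{\rm Eu}(e\,df)$ acts on $\fm/\fm^2$ as the degree times $e$. Its semisimple part defines a bigrading of $R$, with generators $x'_i$ of bidegree $(*,0)$ and $x''_j$ of bidegree $(0,*)$. The Fitting decomposition for the $(0,0)$-component of $e$ is a bigraded splitting $\Omega_X=\Omega'\oplus\Omega''$, with summands generated in bidegrees $(*,0)$ and $(0,*)$. For degree reasons $dx_i'\in\Omega'$ and $dx_j''\in\Omega''$. So the dimensions of the subrings $\C[x']$ and $\C[x'']$ add up to $\dim X$, and $X$ is the product of their spectra.

Both factors are singular, because the vertex is a leaf. They are rational and Gorenstein, of embedding codimension at most two. This gives the last assertions.
\end{proof}

\subsection{A subbundle of the kernel}

From now until the end of Section \ref{4}, we assume that $\Sigma=\mathrm{Sing}\,X$ is irreducible, and we put $\Sigma^\circ=\Sigma\cap X^\circ$. Then $r$ is the number of monodromy orbits on the Dynkin diagram of the transversal type. We call $X$ {\em twisted} if this type is $A_{2l}$ and the monodromy is nontrivial.

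Let $t$ be a coordinate of $B$ of largest degree, and let $\tau\in\cT$ be the class of $\partial A/\partial t$. If $X$ is not twisted, then $t$ is the constant term in the transversal deformation. So $\tau$ generates $\cT$ along $\Sigma^\circ$.

\begin{prop}\label{Gauss}
Suppose that $X$ is not twisted, and let $\tC$ be the normalization of a component of $C$. There is a graded rank two subbundle $U\subset F\otimes\cO_{\tC}$ which at every point lies in $\ker A$ and satisfies $dA(\Lambda^2U)=0$. If $m\ge5$, then $\dim Z\ge2n+r-6$.
\end{prop}

\begin{proof}
The locus where $\tau$ does not generate $\cT$ is a cone. It lies over a hypersurface of $B$ and meets $X$ in dimension at most $2n-4$. Hence it has codimension at least two in $C$. Away from it we have a surjection
$$\gamma:\Lambda^2F^*\otimes\cO_{\tC}\to\cT\otimes\cO_{\tC}=\cO_{\tC}\,\tau ,$$
which extends to a map $\Lambda^2F^*\otimes\cO_{\tC}\to\cO_{\tC}$ on all of $\tC$ by normality. As $\gamma(\partial A/\partial t)=1$, the 2-vector $\gamma$ vanishes nowhere. At a general point $z$ the fibre has a hypersurface singularity, so $\dim K_z=3$ and $\gamma(z)$ is decomposable by (\ref{fibre}). Thus $\gamma$ is everywhere decomposable and defines $U$.

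Choose the basis so that $U(0)=\langle f_{m-1},f_m\rangle$. Then $F'=(F\otimes\cO_{\tC})/U$ is free on $f_1,\dots,f_{m-2}$. The form induced by $A$ on $F'$ is the upper left block $A'$ of $A$. The preimage of $Z$ is the locus where $A'$ has corank at least three. It contains the vertex, so it has codimension at most three in $\tC$.
\end{proof}

We keep the notation $U$, $F'$, $A'$ below.

\section{Deformation spaces of small dimension}\label{4}

If $n=2$, the normalization of $\Sigma$ is $\C^2/\Gamma$ for a finite group $\Gamma\subset SL_2$. We choose homogeneous coordinates $u_1,u_2$ on $\C^2$; their degrees are positive with sum $2$.

If $r=1$, then $\deg t=4$ and $C=\Sigma$. In this case we let $\Lambda_0\subset\Lambda^2F$ be the kernel of the linear part of $A$ in all the variables $x_1,\dots,x_N,t$. By (\ref{fibre}), it is dual to the space of minimal generators of $\cT/\langle\tau\rangle$. Since $\cT$ is Cohen--Macaulay, its elements are determined by their restrictions along $\Sigma^\circ$.

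\subsection{Fourfolds of transversal type $A_1$}

\begin{prop}\label{A1}
If $n=2$ and the transversal type is $A_1$, then $X\cong Y_1$.
\end{prop}

\begin{proof}
Here $r=1$, the total space $\cX$ is smooth off the vertex, and $\cT\subset\C[u]^\Gamma\tau$. So $\cT/\langle\tau\rangle$ lives in degrees greater than $-4$, and $\Lambda_0$ in degrees less than $4$. Lemma \ref{grading} gives $A(\Lambda_0)=0$. If $m=3$, this forces $\Lambda_0=0$. Then $X$ is a hypersurface of degree $4$ in five variables of degree at least $2$, contrary to (\ref{vol}). Hence $m=5$.

Taking entries of $A$ as coordinates, we see that $\cX$ is the product of an affine space and the linear section by $\Lambda_0$ of the cone over $\mathrm{Gr}(2,5)$. The singularity is isolated, so the affine factor is trivial and $\dim\Lambda_0=2$. The pencil $\Lambda_0$ contains no decomposable vector $f_1\wedge f_2$, since $\cX$ would be singular along the positive-dimensional locus where the first two rows vanish.

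By Kronecker's normal form, $\Lambda_0$ is the pencil (\ref{pencil}). The stabilizer of this pencil has Levi factor $SL_2\cdot(\C^*)^2$, acting on $F=V_2\oplus V_1$. So we may assume that $A$ is (\ref{Yk}) with a new variable $p$ in place of $\Delta^k$, and that the degrees of $F$ are
$$(a+2\epsilon,\ a,\ a-2\epsilon,\ b+\epsilon,\ b-\epsilon),\qquad\epsilon\ge0 .$$
The volume form of $\cX$ has weight $4a+2b=8$. Lemma \ref{grading} applied to $y$, $c_3$ and $p$ gives $a\ge1+\epsilon$, $a+3\epsilon\le2$ and $a\le3/2$. If $a>1$, all eight variables then have degree less than $4$, although $\deg t=4$. Thus $(a,b,\epsilon)=(1,2,0)$.

Now $R_2=\langle x,h,y\rangle$ acts faithfully on $\cX$, through degree-preserving endomorphisms of $F$ which stabilize $\Lambda_0$. These form $\sll\oplus\C^2$. The scalar part $(a',b')$ of an element of $R_2$ satisfies $b'=0$ because $t$ is invariant, and $4a'+2b'=0$ because the volume form is invariant. Hence $R_2=\sll$, and Lemma \ref{char} applies.
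\end{proof}

\subsection{Twisted fourfolds}\label{4.2}

Suppose for the moment that $X$ is twisted of type $A_2$, in any dimension. Transversally to $\Sigma^\circ$ the family is $xy=z^3+tz$, with $\{z,x\}=x$ and $\{z,y\}=-y$. A symplectic automorphism of the central slice which exchanges the lines $\langle x\rangle$ and $\langle y\rangle$ changes the signs of $z$ and of the equation, to leading order. One which preserves these lines preserves both signs.

Let $\widehat\Sigma$ be the normalization of $\Sigma$ in the double cover defined by the monodromy. We call its anti-invariant functions {\em odd}. Then $\cL=\cT|_{\Sigma^\circ}$ is a line bundle whose sections of degree $d-6$ are the odd functions of degree $d$. Along $\Sigma^\circ$ the module $\cT$ is filtered by three line bundles, with local generators $1$, $z=\tau$, $z^2$ of degrees $-6,-4,-2$. Therefore
\begin{equation}\label{six}
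\text{the kernel of }d_0A\text{ lies in degrees less than }6 .
\end{equation}

\begin{prop}\label{tw4}
If $n=2$, then $X$ is not twisted.
\end{prop}

\begin{proof}
Suppose that $X$ is twisted of type $A_{2l}$, and contract the ray of the two middle curves. The result $X'$ has a surface of $A_2$-singularities with nontrivial monodromy. The normalization of this surface is proper and birational over $\C^2/\Gamma$, hence simply connected. So the monodromy is nontrivial on some branch at some point of $X'$. By Lemmas \ref{cone} and \ref{product}, we may replace $X$ by the model of that point. Thus we assume $l=1$.

We claim that $A(\beta)$ is nonzero in $P$ for every homogeneous decomposable $\beta\ne0$; here we set $t=0$. This is clear if $m=3$. Let $m=5$ and $A_{12}=0$. We have $\mathrm{Pic}\,\tX\cong\mathbb{Z}$ and $E_1\cdot\ell_1=-1$, so $X$ is factorial. Three of the Pfaffians are the minors of $M=(A_{ij})_{i\le2<j}$. So $M$ is, modulo $I$, the product of a column and a row. Its minors then lie in $\fm I$, contradicting the minimality of the Pfaffians.

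The surjection $\Lambda^2F^*\otimes\cO\to\cL$ is a map $\gamma:\C^2\setminus0\to\Lambda^2F\setminus0$ with decomposable values. Its $f_i\wedge f_j$-component is an odd function of degree $6-a_i-a_j$. Let $\beta(u)$ be the leading term of $\gamma$ as we approach the vertex along the $\C^*$-orbit of $u$. It is homogeneous and decomposable, and $d_0A(\beta(u))=0$ by (\ref{fibre}). By the claim, $\deg\beta(u)\ge4$. In other words, the odd functions of degree at most $2$ have no common zero on $\C^2\setminus0$.

If an odd function has a linear term, then $\Gamma=\{\pm1\}$ and $\widehat\Sigma=\C^2$. The quadratic part $xy$ of the local equation identifies $\cL^{-1}$ with the norm of the line bundle $\langle x\rangle$ on $\C^2\setminus0$. So $\cL$ is trivial. This is absurd, since there is no odd unit.

Otherwise $\deg u_1=\deg u_2=1$, and there are two independent odd quadrics. So $\C[u]^\Gamma$ has dimension at most one in degree $2$. No nonzero element of $R_2$ vanishes on $\Sigma$. Indeed, its leading term along $\Sigma^\circ$ would be a $\Gamma$-invariant element of degree $2$ of the ideal $(x,y,z)\subset\C[u][x,y,z]/(xy)$. But $x$ and $y$, which $\Gamma$ exchanges, have degree $3$, and $z$ is odd. Thus $\dim R_2\le1$.

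Now $A(\beta(u))$ is a quadratic form in $u$ with values in $\mathrm{Sym}^2R_2$, a space of dimension at most one. It vanishes at some $u\ne0$, contrary to the claim.
\end{proof}

\subsection{Fourfolds with two deformation parameters}

\begin{prop}\label{rank2}
If $n=2$ and $r=2$, then the transversal type is $A_3$, and $X$ is either a complete intersection or $Y_2$.
\end{prop}

\begin{proof}
By Proposition \ref{tw4}, the transversal type is $A_2$, $A_3$ or $D_4$. The diagram consists of an orbit of $\nu=1$, $2$ or $3$ end nodes, which gives $E_1$, and one more node, which gives $E_2$. Let $H_1,H_2$ be the nef classes with $H_i\cdot\ell_j=\delta_{ij}$. Then
$$E_1\equiv-2H_1+\nu H_2,\qquad E_2\equiv H_1-2H_2 .$$
Let $\pi_i:\tX\to X^i$ contract the ray of $\ell_i$. Put $\Sigma_i=\mathrm{Sing}\,X^i=\pi_i(E_i)$, and let $S_i$ be its normalization. There are proper birational maps $S_2\to\C^2/\Gamma$ and $S_1\to\C^2/\Gamma_1$, where $[\Gamma:\Gamma_1]=\nu$. By Lemmas \ref{cone}, \ref{product} and Proposition \ref{A1}, the points of $\Sigma_i$ have model $A_1$, except for finitely many {\em special} points with model $A_1\times A_1$ or $Y_1$.

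\vspace{2mm}\noindent
{\bf (Step 1)} {\em Special points of $X^2$.}

Locally, $E_1$ is smooth, or has normal crossings, or is the discriminant divisor in the Hilbert scheme of three points of the plane with centre $0$. The last is a smooth pullback of the discriminant of binary cubics, whose log canonical threshold is $5/6$. So $(\tX,\frac12E_1)$ is klt. The class $-E_2-\frac12E_1\equiv(2-\frac\nu2)H_2$ is nef, and Kawamata--Viehweg vanishing gives $H^j(\tX,\cO(-E_2))=0$ for $j>0$. In the same way $R^1\pi_{2*}\cO(-E_2)=0$, so $\pi_{2*}\cO_{E_2}=\cO_{\Sigma_2}$. It follows that
\begin{equation}\label{van}
R\to H^0(\cO_{\Sigma_2})\text{ is surjective},\qquad H^1(\cO_{\Sigma_2})=0 .
\end{equation}
Hence $H^0(\cO_{S_2})=\C[u]^\Gamma$ maps onto $\cO_{S_2}/\cO_{\Sigma_2}$. Global functions are constant on the fibre of $S_2$ over the vertex, so there is no point with model $A_1\times A_1$. At a point with model $Y_1$, two global functions on $S_2$ must have independent differentials. This forces $\Gamma=1$.

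Suppose that $\Gamma=1$. Since $\Sigma$ is singular, (\ref{van}) shows that there is a point with model $Y_1$ and that $\C[\Sigma]=\C+(u_1,u_2)^2$. The functions $u_1^2,u_1u_2,u_2^2$ have degrees at least $2$, with sum $6$. So $R_2$ maps onto $\sll$, and contains a copy of it by Levi's theorem. Lemma \ref{recog} gives $X\cong Y_k$. But $\Gamma=1$ implies transversal type $A_2$, which no $Y_k$ has.

Therefore $\Gamma\ne1$, and $E_2$ is a $\mathbb{P}^1$-bundle over the minimal resolution $S_2=\Sigma_2$ of $\C^2/\Gamma$.

\vspace{2mm}\noindent
{\bf (Step 2)} {\em Intersection numbers.}

For an exceptional curve $c\subset S_2$, put $G_c=\pi_2^{-1}(c)$ and $n_c=H_1\cdot c>0$. Then $H_1^2G_c=0$ and $H_1H_2G_c=n_c$. As $E_2|_{G_c}$ is the relative canonical class of the ruled surface $G_c$, we have $E_2^2G_c=0$, that is, $H_2^2G_c=n_c$. So $\pi_1$ does not contract $G_c$, and $G_c\not\subset E_1$. Hence $S=E_1\cap E_2$ is an integral surface, birational to $S_1$ and of degree $\nu$ over $S_2$. Its complete curves are the components of the effective cycles $E_1G_c$, and
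\begin{equation}\label{int}
H_1E_1G_c=\nu n_c,\qquad H_2E_1G_c=(\nu-2)n_c .
\end{equation}
In particular $\nu\ge2$.

\vspace{2mm}\noindent
{\bf (Step 3)} {\em $\nu=3$ is impossible.}

Call a complete curve in $S$ {\em good} if $\pi_1$ does not contract it. At a general point of a good curve, $S$ is a section of the $\mathbb{P}^1$-bundle $E_1$, so $S$ is smooth and $\omega|_S$ is nondegenerate. Since $\omega|_S$ is also pulled back from $S_2$, the map $\rho:S\to S_2$ is \'etale there. No curve is contracted by both $\pi_1$ and $\pi_2$. Thus $\rho$ is finite and flat of degree three.

The ramification divisor $D$ of $\rho$ is an effective Cartier divisor of class $K_S=E_1+E_2\equiv H_2-H_1$. Its components are complete and not good. By (\ref{int}), $\rho^*c$ contains a good curve $c'$. Also $D\cdot\rho^*c=-2n_c<0$, so $\rho^*c$ contains a component $c''$ of $D$. Counting sheets, $\rho^*c=c'+2c''$. Then $H_1c'=H_2c'=n_c$, so $D\cdot c'=0$.

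Hence the fibre of $S$ over the vertex is the disjoint union of $D$ and the good curves. But this fibre is connected, because the normalization of $S$ is proper and birational over $\C^2/\Gamma_1$. This is a contradiction.

\vspace{2mm}\noindent
{\bf (Step 4)} {\em $\nu=2$.}

By (\ref{int}), $\pi_1$ contracts all complete curves in $S$. So $S_1=\C^2/\Gamma_1$, and $\Sigma_1$ has a single point $y$ over the vertex, at which it is unibranch. The model of $y$ is therefore $A_1$ or $Y_1$. In both cases $S_1$ is smooth, so $\Gamma_1=1$ and $\Gamma=\{\pm1\}$. By (\ref{van}) we have $\C[\Sigma]=\C[u]^\Gamma$, and as in Step 1, $R_2$ contains a copy of $\sll$ acting nontrivially on $\Sigma$.

Suppose that $X$ is not a complete intersection, so that $m=5$. If $y$ has model $Y_1$, then Lemma \ref{recog} gives $X\cong Y_k$, and $k=2$ by the transversal type.

If $y$ has model $A_1$, consider the locally trivial deformation of $X^1$ in Lemma \ref{cone}. Near $y$ its singular locus is smooth over the base. So the $SL_2$-fixed point $y$ deforms to a fixed point $z\in C\setminus Z$. Apply Proposition \ref{Gauss} to a component of $C$ through $z$, choosing an invariant complement of $U(0)$. The three entries of $A'$ span a representation and do not all vanish on $\Sigma$. As $\C[\Sigma]=V_0\oplus V_2\oplus V_4\oplus\cdots$, this representation is $V_2$. Hence $A'(z)=0$ and $z\in Z$, a contradiction.
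\end{proof}

\subsection{Twisted sixfolds}\label{4.4}

\begin{prop}\label{tw6}
There is no twisted $X$ with $n=3$, $r=1$ and $Z=\{0\}$.
\end{prop}

\begin{proof}
Suppose that there is one. The transversal type is $A_2$, and $\cX\subset\C^{10}$. By Lemma \ref{product} and Propositions \ref{tw4} and \ref{rank2}, each point of $\Sigma\setminus0$ has model $A_2$ or $A_2\times A_2$. Each factor is deformed as $xy=z^3+tz$. The fibres with $t\ne0$ are smooth.

\vspace{2mm}\noindent
{\bf (Case 1)} $m=5$.

Put $l=\dim\Lambda_0$, and take $10-l$ of the entries of $A$ as coordinates. By (\ref{six}) and Lemma \ref{grading}, the elements of $A(\Lambda_0)$ are quadratic forms. So the scheme $\{A=0\}$ is cut out in $\C^l$ by $l$ quadrics, which define a finite map $Q:\C^l\to\C^l$.

No nontrivial linear action of the additive group preserves the span of these quadrics. Otherwise the group would act nontrivially on the target, and there would be an orbit $s\mapsto v+sw$ with $w\neq0$. But $Q$ is surjective, and it sends an orbit of degree $j$ in $s$ to one of degree $2j$. So the identity component of the stabilizer of the span is a torus.

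The ideal of entries of $A$ is a Poisson ideal. Hence the cotangent space of $\{A=0\}$ is a Lie algebra whose adjoint operators preserve the span of the quadrics. These operators are semisimple, so the Lie algebra is abelian. Consequently all Hamiltonian vector fields act trivially on the span of the quadrics, that is, on $\Lambda_0$. Dually, they act trivially on the space of minimal generators of $\cT/\langle\tau\rangle$.

The images of these generators in $\cL$ are odd functions $g_1,\dots,g_l$. They have degree at most $2$, because the quadrics have degree at least $4$. By the local models, they have no common zero on $\widehat\Sigma\setminus0$. Let $f\in\C[\Sigma]$ be nonzero and homogeneous of least positive degree. We have shown that $\{f,g_i\}\in\sum_j\fm g_j$. Its degree is at most $\deg f$, so it is zero. Since $\C[\widehat\Sigma]$ is finite over $\C[g_1,\dots,g_l]$, the function $f$ is Poisson central, which is absurd.

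\vspace{2mm}\noindent
{\bf (Case 2)} $m\ge7$.

Let $L_e\subset\C^{10}$ be the coordinate subspace of degree $e$. Every entry of $A$ has degree less than $6$. Otherwise, if $e$ is the largest degree, (\ref{six}) gives a point of $L_e$ at which $A$ has rank two, and this point lies in $Z$. As $A$ does not vanish on any coordinate axis, the coordinates have degree less than $6$ too. Thus $A$ is linear on $L=\bigoplus_{e\ge3}L_e$.

Every row of $A$ has at least four nonzero entries. Otherwise the locus where that row vanishes and the complementary block has corank at least four would be a subset of $Z$ of codimension at most $3+6$.

We first show that $\cX\cap L\ne\{0\}$. If not, then $\dim L\le3$. Let $d\ge4$ be the largest degree of a coordinate. The sum of the ten degrees is $2\alpha+10<3d+21$. At a nonzero point of $L_d$, the matrix $A$ has rank $m-1$. So the $a_i$, apart from one, say $a_*$, fall into pairs with sum $d$. This gives
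$$(m-4)d+2a_*<11 .$$
Four of the paired $a_i$ are at least $2-a_*$. If $m=7$, two of these four form a pair, so $2a_*\ge4-d$. If $m\ge9$, we use instead that any two of them have sum less than $6$, so $2a_*>-2$. Both bounds contradict $d\ge4$.

The set $\cX\cap L$ is stable under scalar multiplication as well as under $\C^*$. So it contains the component of highest degree of each of its points. Choose $0\ne p\in\cX\cap L_e$ with $e\ge3$ maximal. Then $p$ is the only point of $\cX$ in $p+\bigoplus_{d>e}L_d$. The space $K_p$ is graded and three-dimensional. Let $b_1,b_2,b_3$ be the degrees of $\Lambda^2K_p$. The form $A(p)$ pairs the degrees of $F/K_p$ with sum $e$, so (\ref{vol}) becomes
\begin{equation}\label{sum}
\sum_{i=1}^9d_i-\sum_{j=1}^3b_j=(m-3)e+6 .
\end{equation}
The local equations at $p$ are the three entries of the Schur complement, of degrees $b_j$. Those with $b_j\le e$ vanish on $p+\bigoplus_{d>e}L_d$ by homogeneity. Hence
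\begin{equation}\label{count}
\#\{i\mid d_i>e\}\le\#\{j\mid b_j>e\} .
\end{equation}

Next we show that $b_j>0$. If $b_j\le0$, the corresponding equation has no linear term at $p$. Its quadratic term is a sum of products of differentials of two entries whose degrees add up to $b_j+e<6$. By the local model $xy=z^3+tz$, this quadratic form is nonzero on $T_p\cX$, the form $dt$ is nonzero on $T_p\cX$, and $dt$ vanishes on the kernel of the quadratic form. The first fact gives $e\ge4$. Then no quadratic monomial of $A$ involves a coordinate of degree $e$, so $T_p\cX$ is a graded subspace. It contains a vector of $L_4$ with $dt\ne0$. This vector lies in the kernel, because the entries involved have degree less than $4$. This is a contradiction.

Now let $g=\exp(2\pi\sqrt{-1}\,\mathrm{Eu}/e)$. It has finite order, fixes $p$, and preserves the fibre through $p$. Write each of its eigenvalues as $\exp(2\pi\sqrt{-1}\,w/e)$ with $0<w\le e$, and call $w$ the {\em exponent}. Let $\sigma$ be the sum of the exponents on the cotangent space of the fibre at $p$, minus the sum on the space of minimal local equations. All $d_i$ and $b_j$ lie in $(0,2e)$, so (\ref{sum}) and (\ref{count}) give
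$$\sigma\ge(m-3)e+6\ge4e+6 .$$

On the other hand, $\omega$ has exponent $2$. A symplectic pair of coordinates along the leaf contributes to $\sigma$ a number which is at most $2e$ and congruent to $2$ modulo $e$. The contribution is therefore at most $e+2$. The same two properties hold for a $g$-stable factor $A_2$. Indeed, its equation has a nondegenerate quadratic part on $\langle x,y\rangle$, so the two exponents on $\langle x,y\rangle$ exceed that of the equation by at most $e$ in total.

If $g$ exchanges two factors $A_2$, we apply this bound to $g^2$ on one factor, with $e/2$ in place of $e$. An exponent $w$ of $g^2$ gives the exponents $w$ and $w+e/2$ of $g$. So the two factors contribute at most $2(e/2+2)+e=2(e+2)$. In every case $\sigma\le3e+6$, a contradiction.
\end{proof}

\section{$X$ is isomorphic to $Y_k$}\label{5}

{\em Proof of Theorem \ref{main}.}
Suppose that $X$ is not a complete intersection. Then $n\ge2$, and $\Sigma=\mathrm{Sing}\,X$ is irreducible by Lemma \ref{product}. We use lexicographic induction on $(n,\mu)$, where $\mu$ is the Milnor number of the transversal type.

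The model of a nonzero point of $X$ has smaller dimension than $X$. If $b\in B$ is nonzero, a leaf of codimension two of the fibre over $b$ degenerates to $\Sigma$ under $\C^*$. Its transversal type thus occurs on a non-central fibre of the semiuniversal deformation, and has Milnor number less than $\mu$. By induction, every point of $Z\setminus0$ has some $Y_j$ as its model. In particular, the fibre of $Z\to B$ has dimension $2n-4$ at such a point.

\vspace{2mm}\noindent
{\bf (Case 1)} $X$ is twisted.

By Proposition \ref{tw4} we have $n\ge3$. No $Y_j$ has transversal type $A_{2l}$, so $Z\cap X=\{0\}$. Then $Z\to B$ is finite, and hence $Z=\{0\}$. Since $Z$ has codimension at most $10$ in $\C^N\times B$, we get $2n+r\le7$. So $(n,r)=(3,1)$, which Proposition \ref{tw6} excludes.

\vspace{2mm}\noindent
{\bf (Case 2)} $X$ is not twisted and $\dim Z\le1$.

By Propositions \ref{A1} and \ref{rank2}, it suffices to show that $n=2$ and $r\le2$. If $Z=\{0\}$, this follows from Proposition \ref{Gauss}. Otherwise take $0\ne z\in Z$, lying over $b\in B$. Then $2n-4\le1$, so $n=2$. By Whitehead's lemma, the subalgebra $\sll$ of the completed local ring of $Y_j$ lifts to that of $\cX$ at $z$. The formal family at $z$ is therefore given by an $SL_2$-equivariant $5\times5$ matrix on $(V_2\oplus V_3)\times(B,b)$. On $\{0\}\times(B,b)$ only the invariant entry $A_{45}$ can be nonzero. Hence $r-1\le\dim Z=1$.

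\vspace{2mm}\noindent
{\bf (Case 3)} $X$ is not twisted and $\dim Z\ge2$.

Choose $\tC$ as in Proposition \ref{Gauss} and an irreducible two-dimensional cone $Z'\subset\tC$ lying over $Z$. A graded vector bundle on $Z'\setminus0$ has a degree on the curve $(Z'\setminus0)/\C^*$. We rescale the degree by a negative constant to a {\em weight}, so that a free module with one generator of degree $a$ has weight $a$.

On $Z'\setminus0$ the kernel $K$ of $A$ is a bundle of rank five. By (Y1), the fibres of $U$ are the planes $U_z$. Put $K'=K/U\subset F'$. By (Y2), $\Lambda^2K'$ is a bundle of Lie algebras $\sll$, with a bracket of degree $-2$. Its Killing form is nondegenerate, so $\Lambda^2K'$ has weight $6$ and $K'$ has weight $3$. The bundle $F'/K'$ carries the nondegenerate form $A'$ and has weight $0$. Therefore
\begin{equation}\label{three}
a_1+\cdots+a_{m-2}=3 .
\end{equation}

We show that $m=5$. Suppose that $m\ge7$. Let $F^-\subset F'$ be spanned by the $f_i$, $i\le m-2$, with $a_i\le0$, and let $s$ be its rank. It is isotropic for $A'$, which has generic corank one on $\tC$. So $2s\le m-1$.

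Where $A'$ has corank one, its kernel is spanned by the vector of its submaximal Pfaffians. By (\ref{three}), the $i$-th Pfaffian has degree $3-a_i$. It is a sum of products of at least two entries, so it vanishes unless $a_i\le-1$. Hence the kernel lies in $F^-$ at all these points. The fibre of $\tC\to B$ through a point of $Z'\setminus0$ has dimension $2n-2$, so it covers the germ of the singular locus in (Y3). Passing to limits, we find $K'\subset F^-$ on $Z'\setminus0$.

On $Z'\setminus0$, the bundle $(F^-)^\perp/F^-$ thus has rank $m+1-2s>0$. It is symplectic, so it has weight zero. But it is a subbundle of $F'/F^-$, which is a sum of line bundles of positive weight, so its weight is positive. This contradiction proves that $m=5$.

By (Y2), the differentials of the three entries of $A'$ at a point $z$ in the image of $Z'\setminus0$ map to a basis of the quotient $\sll$. So these entries are nonzero and have degree at least $2$. By (\ref{three}) their degrees add up to $6$, and hence they lie in $R_2$. The Lie algebra of elements of $R_2$ vanishing on $Z$ therefore maps onto $\sll$, and contains a copy of it by Levi's theorem. Lemma \ref{recog} gives $X\cong Y_k$.

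\vspace{2mm}
The transversal type determines $k$, so (1) is proved.

For (2), embedding dimension $5$ is \cite[Theorem 1.1]{Y}, and embedding dimension $6$ is Serre's theorem. By (1), it remains to exclude a complete intersection of embedding dimension $7$. The resolution $\tX\to X$ is crepant and semismall \cite{K}, so the minimal log discrepancy of $X$ at the vertex is at least $2$. For a complete intersection of codimension three, this number equals the minimal log discrepancy of the pair $(\C^7,I^3)$ at the origin \cite{EM}. Since $I\subset\fm^2$, the blow-up of the origin shows that the latter is at most $7-6=1$. This is a contradiction. \qed

\vspace{3mm}
Corollary \ref{germ} follows by applying Theorem \ref{main} to the model of the point.

\end{document}
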